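\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\spa}{\mathsf{span}}
\newcommand{\re}{\upharpoonright}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Pf}{\mathsf{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PPP}{\mathbb{P}}
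\newcommand{\RRR}{\mathbb{R}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title[Products of orbitally controlled spaces]{Countable dense homogeneity in products of orbitally controlled spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We isolate a condition, phrased in terms of Polish group actions, under which a product of fewer than $\pp$ separable metrizable spaces is countable dense homogeneous. It extends Medini's theorem on powers of countably controlled spaces to the optimal range of exponents, and it proves his conjecture on products of non-meager $\Pf$-filters, which answers a question of Hru\v{s}\'ak. We then show in $\ZFC$ that every zero-dimensional separable metrizable space embeds as a closed subspace in a dense subgroup $G$ of $2^\omega$ of index two such that $G^\kappa$ is countable dense homogeneous exactly when $\kappa<\pp$. The same holds for arbitrary separable metrizable spaces and dense hyperplanes in any infinite-dimensional separable Banach space. This answers questions of Agostini, Medini and Zdomskyy and of Dobrowolski, Krupski and Marciszewski. Finally, we show that our condition characterizes a natural strengthening of the countable dense homogeneity of $X^\omega$.
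\end{abstract}

\maketitle

\section{Introduction}

All \emph{spaces} in this article are separable and metrizable, except for products of uncountably many factors, which will always be displayed as such. Finite sets count as \emph{countable}. We follow \cite{engelking}, \cite{kechris} and \cite{kunen} for topology, descriptive set theory and set theory respectively. In particular, $\pp$ is the pseudointersection number and $\cc=2^{\aleph_0}$. A separable topological space is \emph{countable dense homogeneous} (briefly, $\CDH$) if each of its countable dense subsets can be carried onto any other by an autohomeomorphism.

Our starting point is the following problem from \cite{fitzpatrickzhou}.

\begin{question}[Fitzpatrick, Zhou]\label{qfz}
For which subspaces $X$ of $2^\omega$ is $X^\omega$ a $\CDH$ space?
\end{question}

For Borel $X$, the answer is ``the Polish ones'' by \cite{hrusakzamora}. Medini extended this to coanalytic $X$, and gave the first non-Polish example in $\ZFC$ (see \cite[Theorems 4.5 and 8.4]{medini}). He called a space \emph{countably controlled} if each of its countable subsets lies in a Polish subspace, and proved the following (see \cite[Theorem 9.4]{medini}).

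\begin{theorem}[Medini]\label{medinithm}
The $\omega$-th power of a zero-dimensional countably controlled space is $\CDH$.
\end{theorem}

Medvedev \cite{medvedev} later showed that all h-homogeneous countably controlled spaces are $\CDH$. Notice that a countably controlled space has a dense Polish subspace. Examples without one come from non-meager $\Pf$-filters $\FF$, since $\FF$ and $\FF^\omega$ are $\CDH$ by a theorem of Hern\'andez-Guti\'errez and Hru\v{s}\'ak \cite{hernandezhrusak}. However, such filters are not known to exist in $\ZFC$. The same obstacle lies behind the next two questions (see \cite[Question 1.2]{dkm} and \cite[Question 3.5]{amz}). The non-Polish $\CDH$ group constructed in \cite{amz} is meager.

\begin{question}[Dobrowolski, Krupski, Marciszewski]\label{qdkm}
Can one construct a non-Polish $\CDH$ topological vector space in $\ZFC$?
\end{question}

\begin{question}[Agostini, Medini, Zdomskyy]\label{qamz}
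Can one construct a non-Polish Baire $\CDH$ group in $\ZFC$?
\end{question}

As for larger exponents, Stepr\=ans and Zhou \cite{stepranszhou} showed that $2^\kappa$ is $\CDH$ for infinite $\kappa<\pp$, and Medini and Stepr\=ans \cite{medinisteprans} treated much more general products of Polish spaces. Outside of the Polish realm, the following question was posed (see \cite[Question 1.2]{medinifilters}).

\begin{question}[Hru\v{s}\'ak]\label{qh}
Given a filter $\FF$ and a cardinal $\kappa$, when is $\FF^\kappa$ $\CDH$?
\end{question}

Medini conjectured that a product of filters is $\CDH$ precisely when there are fewer than $\pp$ factors and all of them are non-meager $\Pf$-filters. He proved that these conditions are necessary (see \cite[Conjecture 1.3 and Theorem 5.1]{medinifilters}).

We will prove a single product theorem (Theorem \ref{main}), from which the following results will be derived in $\ZFC$.
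\begin{itemize}
\item Theorem \ref{medinithm} holds for all infinite exponents $\kappa<\pp$, and this range is optimal (Corollary \ref{ccpowers}).
\item Medini's conjecture is true, which answers Question \ref{qh} (Corollary \ref{filters}).
\item Every zero-dimensional space embeds as a closed subspace in a dense subgroup $G$ of $2^\omega$ of index two such that $G^\kappa$ is $\CDH$ for all $\kappa<\pp$. Likewise, every space embeds as a closed subspace in a dense hyperplane of $\ell_2$ with this property (Theorem \ref{mainexample}). This answers Questions \ref{qdkm} and \ref{qamz}.
\end{itemize}
These groups have no dense Polish subspace, so the converse of Theorem \ref{medinithm} is outright false. In fact, the countable dense homogeneity of $X^\omega$ puts no restriction on the closed subspaces of a zero-dimensional space $X$.

We do not settle Question \ref{qfz} in full. We answer it, for all infinite exponents, when $X$ has the property of Baire in its closure (Theorem \ref{bp}). For arbitrary $X$, we give a characterization when countably many disjoint dense sets are to be moved simultaneously (Theorem \ref{characterization}).

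\section{Some preliminary notions}

A non-empty space without isolated points is \emph{crowded}. A space is \emph{completely Baire} if all of its closed subspaces are Baire. Filters on $\omega$ are proper, contain the cofinite sets, and are regarded as subspaces of $2^\omega$. We view $2^\omega$ as a vector space over the two-element field, so that its linear subspaces are its subgroups. Normed spaces are real. A \emph{hyperplane} is a linear subspace of codimension one. Exponents are always non-zero.

Given $1\leq\nu\leq\omega$, a separable topological space $X$ is \emph{$\nu$-fold $\CDH$} if, whenever each of $\langle D_i:i<\nu\rangle$ and $\langle E_i:i<\nu\rangle$ is a sequence of pairwise disjoint countable dense subsets of $X$, some homeomorphism $f:X\longrightarrow X$ satisfies $f[D_i]=E_i$ for all $i<\nu$. The case $\nu=1$ is countable dense homogeneity. The case $\nu=\omega$ appears in \cite[Theorem 3]{medvedev}.

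We will use the following results (see \cite[Theorem III.3.61]{kunen}, \cite{lawrence}, \cite[Theorem 8.1]{medinisteprans} and \cite[Theorem 4.1]{dkm} respectively).

\begin{theorem}[Bell]\label{bell}
Given fewer than $\pp$ dense subsets of a $\sigma$-centered poset, there is a filter that meets all of them.
\end{theorem}

Two standard consequences are that $2^\lambda=\cc$ for infinite $\lambda<\pp$, and that a union of fewer than $\pp$ meager subsets of $2^\omega$ is meager.

\begin{theorem}[Lawrence]\label{lawrence}
If $X$ is zero-dimensional then $X^\omega$ is homogeneous.
\end{theorem}

\begin{theorem}[Medini, Stepr\=ans]\label{large}
A product of at least $\pp$ spaces, each with at least two points, is not $\CDH$.
\end{theorem}

\begin{theorem}[Dobrowolski, Krupski, Marciszewski]\label{baire}
If $X^\kappa$ is $\CDH$ for some infinite $\kappa$ then $X$ is Baire.
\end{theorem}

Suppose that a Polish group $H$ acts continuously on a space $X$, and let $O$ be an orbit. We will always give $O$ the \emph{orbit topology}, whose open sets are the sets $Ux$ with $U$ open in $H$. This topology does not depend on the choice of $x\in O$. It is second countable and homogeneous, and it refines the topology inherited from $X$.

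\section{Orbitally controlled spaces}

The idea of the following definition is to replace the Polish subspaces in Theorem \ref{medinithm} by orbits. These are allowed to be meager in $X$.

\begin{definition}
Let $\lambda$ be an infinite cardinal. A non-empty space $X$ is \emph{$\lambda$-orbitally controlled} if, for every family $\Ss$ of at most $\lambda$ dense subsets of $X$ such that $\bigcup\Ss$ is countable, there are a continuous action of a Polish group on $X$ and an orbit $O$ such that every $S\in\Ss$ is a dense subset of $O$. It is \emph{orbitally controlled} if this holds for every infinite $\lambda<\pp$.
\end{definition}

\begin{definition}
Let $X$ be a normed space or a linear subspace of $2^\omega$. We call $X$ \emph{linearly controlled} if, for every family $\Ss$ of fewer than $\pp$ dense subsets of $X$ such that $\bigcup\Ss$ is countable, there is a complete linear subspace $K$ of $X$ such that $0\in\cl(S\cap K)$ for every $S\in\Ss$.
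\end{definition}

\begin{lemma}\label{linear}
Every linearly controlled $X$ is orbitally controlled. More precisely, the action can be taken to be translation by a group $H=C+K$, with $O=H$, where:
\begin{itemize}
\item $C$ is a countable subgroup of $X$, closed under rational multiples if $X$ is normed;
\item $K$ is a complete linear subspace of $X$, which keeps its topology and is declared open in $H$.
\end{itemize}
\end{lemma}
\begin{proof}
Given $\Ss$, let $C$ be the subgroup generated by $\bigcup\Ss$, or the rational span of $\bigcup\Ss$ in the normed case. Let $K'$ witness linear control for $\{S-c:S\in\Ss,c\in C\}$, and set $K=\cl(K'\cap C)$. This is a complete linear subspace. The group $H=C+K$ is Polish because $K$ has countable index in it, and it acts continuously on $X$.

Since $C$ is dense in $H$, every non-empty open subset of $H$ contains a set $c+U$, where $c\in C$ and $U$ is a neighborhood of $0$ in $K$. For $S\in\Ss$, the set $(S-c)\cap K'$ is contained in $K$ and has $0$ in its closure. So $S$ meets $c+U$.
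\end{proof}

The next proof uses the two properties of $\FF$ in the same way as \cite{hernandezhrusak}.

\begin{proposition}\label{pfilter}
Every non-meager $\Pf$-filter $\FF$ is orbitally controlled.
\end{proposition}
\begin{proof}
The dual ideal $\II$ is a linear subspace of $2^\omega$ homeomorphic to $\FF$. We will show that it is linearly controlled. Given $\Ss$, pick $y\in\II$ such that $s\setminus y$ is finite for all $s\in\bigcup\Ss$. For $S\in\Ss$ and $n\in\omega$, the set
$$
W(S,n)=\{z\subseteq\omega:s\cap n=\varnothing\text{ and }s\setminus y\subseteq z\text{ for some }s\in S\}
$$
is open in $2^\omega$. It is dense because $S$ has elements disjoint from any given $m\in\omega$. The intersection of these fewer than $\pp$ sets is comeager, so it contains some $z\in\II$. Then $K=\{x:x\subseteq y\cup z\}$ is as required.
\end{proof}

As in the proof of \cite[Theorem 7.3]{medini}, which builds on a technique of Medvedev, the point of the next argument is to control homeomorphisms on countably many compact sets that cover the remainder.

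\begin{proposition}\label{cc}
Every non-empty zero-dimensional homogeneous countably controlled space $X$ is orbitally controlled.
\end{proposition}
\begin{proof}
If $x\neq y$ belong to a clopen set $U$, then some autohomeomorphism of $X$ sends $x$ to $y$ and is the identity outside of $U$. Indeed, take any autohomeomorphism $f$ with $f(x)=y$, and use $f$ and $f^{-1}$ to swap a small clopen neighborhood of $x$ with its image.

Fix $\Ss$. By closing off in $\omega$ steps, we obtain a countable group $\Gamma$ of autohomeomorphisms of $X$, a countable dense $\Gamma$-invariant set $C\supseteq\bigcup\Ss$, and a countable $\Gamma$-invariant Boolean algebra $\Aa$ of clopen sets that is a base for $X$, such that:
\begin{itemize}
\item[$(*)$] if $U\in\Aa$ and $x,y\in C\cap U$, then $\gamma(x)=y$ for some $\gamma\in\Gamma$ that is the identity outside of $U$.
\end{itemize}
The Stone space $\widehat X$ of $\Aa$ is a metrizable compactification of $X$ to which the action of $\Gamma$ extends. We identify $\Aa$ with the clopen algebra of $\widehat X$. Choose a Polish $G$ with $C\subseteq G\subseteq X$, and write $\widehat X\setminus G=\bigcup_{n\in\omega}L_n$ with each $L_n$ compact.

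The group $\Gamma$ acts faithfully, by images and by composition, on the countable set
$$
\Omega=\Aa\sqcup\{\gamma\re L_n:\gamma\in\Gamma,n\in\omega\}.
$$
Let $H$ be the closure of $\Gamma$ in the Polish group of permutations of $\Omega$. Elements of $H$ restrict to automorphisms of $\Aa$, so $H$ acts continuously on $\widehat X$. If $\gamma_k\to h$ with $\gamma_k\in\Gamma$, then $\gamma_k\re L_n$ is eventually constant for each $n$. Hence $h$ agrees on each $L_n$ with an element of $\Gamma$, and so $h[\widehat X\setminus X]\subseteq\widehat X\setminus X$. The same is true of $h^{-1}$. Therefore $H$ acts on $X$.

By $(*)$, some orbit $O$ contains $C$. Since $\Gamma$ is dense in $H$, every non-empty open subset of $O$ contains a set $Nx$, where $x\in C$ and $N$ is the pointwise stabilizer of a finite $\Omega_0\subseteq\Omega$. Notice that $x\notin\gamma[L_n]$ for all $\gamma$ and $n$, because $\gamma^{-1}(x)\in C\subseteq G$. So there is $U\in\Aa$ with $x\in U$ that misses the range of every function in $\Omega_0$, and is contained in or disjoint from every element of $\Omega_0\cap\Aa$. Every $\gamma\in\Gamma$ that is the identity outside of $U$ belongs to $N$. Thus $Nx\supseteq C\cap U$ by $(*)$, and $Nx$ meets every $S\in\Ss$.
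\end{proof}

\section{Shears}

Our homeomorphisms will be compositions of maps of the form $\langle b,x\rangle\mapsto\langle b,g(b)x\rangle$, in the spirit of Klee's classical trick for extending homeomorphisms. Fix spaces $B$ and $X$, a countable $Q\subseteq B$, and a Polish group $H$ acting continuously on $X$. We will define a metric $\varrho$ and a set of functions $\MM$ in two situations.
\begin{itemize}
\item[(Z)] The space $B$ is zero-dimensional. Let $\varrho\leq 1$ be a complete compatible metric on $H$, and let $\MM$ consist of the locally constant functions $g:B\longrightarrow H$.
\item[(L)] The space $X$ is normed and $H=C+K$ is as in Lemma \ref{linear}. For $x,y\in X$, let $\varrho(x,y)=\min\{1,\|x-y\|\}$ if $x-y\in K$, and $\varrho(x,y)=1$ otherwise. This is a complete metric on $X$ that induces the Polish topology on $H$. Let $\MM$ consist of the norm-continuous $g:B\longrightarrow X$ such that each point of $Q$ has a neighborhood on which $g$ is constant with value in $H$. Here $g(b)x$ stands for $g(b)+x$.
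\end{itemize}
In both cases, set $\varrho(g,g')=\sup_{b\in B}\varrho(g(b),g'(b))$.

\begin{lemma}\label{shears}
In either situation, the following hold.
\begin{enumerate}
\item Every function from a finite subset of $Q$ into $H$ extends to an element of $\MM$.
\item Let $g\in\MM$, let $\Phi\subseteq Q$ be finite, let $b\in Q\setminus\Phi$, and let $h\in H$ satisfy $\varrho(g(b),h)<1$. Then there is $g'\in\MM$ with $g'\re\Phi=g\re\Phi$, $g'(b)=h$ and $\varrho(g,g')=\varrho(g(b),h)$.
\item Every $\varrho$-Cauchy sequence in $\MM$ converges uniformly to a function $g$ such that $\langle b,x\rangle\mapsto\langle b,g(b)x\rangle$ is an autohomeomorphism of $B\times X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In situation (Z), use disjoint clopen neighborhoods for (1). For (2), redefine $g$ on a clopen neighborhood of $b$ that misses $\Phi$ and on which $g$ is constant.

In situation (L), fix a compatible metric $\mathsf{d}$ on $B$. Given $b$ and $\Phi$ as in (2), pick $r>0$ smaller than $\mathsf{d}(b,b')$ for all $b'\in\Phi$. Pick a Cantor set in $(0,r)$ that misses the countable set $\{\mathsf{d}(b,b'):b'\in Q\}$. Let $\theta:\RRR\longrightarrow[0,1]$ be the associated non-increasing Cantor function, and set $u(x)=\theta(\mathsf{d}(b,x))$. Then $u$ is continuous, $u(b)=1$, $u$ vanishes on $\Phi$, and $u$ is constant with rational value near each point of $Q$. For (2), let $g'=g+u\cdot(h-g(b))$, noting that $h-g(b)\in K$. For (1), take a finite sum of functions of the form $u\cdot h$ with $h\in H$.

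As for (3), the limit $g$ exists because $\varrho$ is complete. It is continuous as a map into $H$ in situation (Z), and norm-continuous in situation (L). So the given map and its inverse $\langle b,x\rangle\mapsto\langle b,g(b)^{-1}x\rangle$ are continuous.
\end{proof}

We denote by $\pi_\xi$ the projection of a product onto its $\xi$-th factor. As in \cite{medinisteprans}, we first need to bring countable sets into a kind of general position.

\begin{lemma}\label{position}
Let $\kappa\geq 2$, and let $X_\xi$ for $\xi<\kappa$ be crowded spaces. Assume that they are all zero-dimensional and $\omega$-orbitally controlled, or all linearly controlled normed spaces. Then, for every countable $D\subseteq\prod_{\xi<\kappa}X_\xi$ and every $\eta<\kappa$, there is an autohomeomorphism $f$ of the product such that $\pi_\eta$ is injective on $f[D]$.
\end{lemma}
\begin{proof}
Choose a non-empty countable $I\subseteq\kappa\setminus\{\eta\}$ such that distinct elements of $D$ differ somewhere on $I\cup\{\eta\}$. Set $B=\prod_{\xi\in I}X_\xi$ and $Q=\{d\re I:d\in D\}$. Take a countable dense $A\subseteq X_\eta$ containing $\pi_\eta[D]$. Applying the hypothesis to $\{A\setminus\{a\}:a\in A\}$, we get a group $H$ acting on $X_\eta$ with a crowded orbit $O\supseteq A$, and we are in situation (Z) or (L).

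Suppose that $g\in\MM$, $0<\varepsilon\leq 1$, and $d,d'\in D$ satisfy $d\re I\neq d'\re I$. The set $\{h\,d(\eta):h\in H,\ \varrho(h,g(d\re I))<\varepsilon/2\}$ is non-empty and open in $O$, hence infinite. By Lemma \ref{shears}(2), there is $g'\in\MM$ with $\varrho(g,g')<\varepsilon/2$ and
$$
g'(d\re I)\,d(\eta)\neq g'(d'\re I)\,d'(\eta).
$$
This inequality persists on the closed $\varrho$-ball of some radius $\varepsilon'\in(0,\varepsilon/2]$ around $g'$. Treating the countably many pairs $\langle d,d'\rangle$ in turn, we obtain a Cauchy sequence whose limit $g_\infty$ satisfies all of these inequalities.

Let $f$ replace $x(\eta)$ by $g_\infty(x\re I)\,x(\eta)$ and keep the other coordinates. This is a homeomorphism by Lemma \ref{shears}(3). If $d\neq d'$ and $d\re I=d'\re I$, then $d(\eta)\neq d'(\eta)$, so $f(d)(\eta)\neq f(d')(\eta)$ in this case as well.
\end{proof}

\section{The main result}

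We begin with the case of one factor, which is a variant of the classical back-and-forth argument (see \cite[Theorem 5.2]{acvm}).

\begin{lemma}\label{onefactor}
Every crowded zero-dimensional $\omega$-orbitally controlled space $X$ is $\nu$-fold $\CDH$ for all $1\leq\nu\leq\omega$.
\end{lemma}
\begin{proof}
Given $D_i$ and $E_i$ for $i<\nu$, choose $H$ and $O$ such that each of these sets is dense in $O$, even after the removal of finitely many points. Let $\varrho$ be a complete compatible metric on $H$.

We will construct autohomeomorphisms $f_n(x)=g_n(x)x$, where $g_n:X\longrightarrow H$ is locally constant. Then $f_n^{-1}(y)=g_n^*(y)y$, where $g_n^*(y)=g_n(f_n^{-1}(y))^{-1}$. We will also construct increasing finite sets $\sigma_n\subseteq f_n\cap\bigcup_{i<\nu}(D_i\times E_i)$, whose domains exhaust $\bigcup_iD_i$ and whose ranges exhaust $\bigcup_iE_i$. We require that $\varrho(g_n,g_{n+1})\leq 2^{-n}$ and $\varrho(g^*_n,g^*_{n+1})\leq 2^{-n}$. Start with $g_0$ constantly equal to the identity and $\sigma_0=\varnothing$.

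By symmetry, it is enough to show how to add a point $d\in D_i\setminus\dom(\sigma_n)$ to the domain. Let $U$ be a clopen neighborhood of $d$ that misses $\dom(\sigma_n)$ and on which $g_n$ has a constant value $h$. There are $k\in H$ arbitrarily close to the identity such that $khd\in E_i\setminus\{hd\}$. Take one so close that $khd\in hU$, $\varrho(k^{\pm1}h,h)\leq 2^{-n}$ and $\varrho(h^{-1}k^{\pm1},h^{-1})\leq 2^{-n}$. Pick a clopen neighborhood $V$ of $hd$ such that $V$ and $kV$ are disjoint subsets of $hU$. Let $g_{n+1}$ equal $kh$ on $h^{-1}V$, $k^{-1}h$ on $h^{-1}kV$, and $g_n$ elsewhere. Then $f_{n+1}$ is $f_n$ followed by a swap of $V$ and $kV$, and we can set $\sigma_{n+1}=\sigma_n\cup\{\langle d,khd\rangle\}$.

Let $g$ and $g^*$ be the uniform limits of the $g_n$ and the $g_n^*$. The maps $f(x)=g(x)x$ and $f^*(y)=g^*(y)y$ are continuous. Passing to the limit in $g_n^*(f_n(x))=g_n(x)^{-1}$ gives $g^*(f(x))=g(x)^{-1}$, so $f^*\circ f$ is the identity. By symmetry, so is $f\circ f^*$. Since $f\supseteq\bigcup_n\sigma_n$, we have $f[D_i]=E_i$ for each $i$.
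\end{proof}

The use of Bell's theorem in the next proof goes back to \cite{stepranszhou} and \cite{medinisteprans}.

\begin{theorem}\label{main}
Let $1\leq\kappa<\pp$ and $\lambda=\max\{\kappa,\omega\}$, and let $X_\xi$ for $\xi<\kappa$ be crowded spaces. Assume that one of the following conditions holds.
\begin{itemize}
\item Each $X_\xi$ is zero-dimensional and $\lambda$-orbitally controlled.
\item Each $X_\xi$ is a linearly controlled normed space, and $\kappa\geq 2$.
\end{itemize}
Then $X=\prod_{\xi<\kappa}X_\xi$ is $\nu$-fold $\CDH$ for all $1\leq\nu\leq\omega$. In particular, $X$ is $\CDH$.
\end{theorem}
\begin{proof}
By Lemma \ref{onefactor}, we may assume that $\kappa\geq 2$. The product $X$ is separable because $\kappa\leq\cc$. Fix $D_i$ and $E_i$ for $i<\nu$, and set $D=\bigcup_iD_i$ and $E=\bigcup_iE_i$. Applying Lemma \ref{position} to $D$ and to $E$ separately, we may assume that $\pi_0$ is injective on $D$ and that $\pi_1$ is injective on $E$. Let $\TT$ be the countable family of all sets obtained by removing finitely many points from some $D_i$ or $E_i$. These sets are dense in $X$.

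\smallskip\noindent\textbf{Step 1: choosing the orbits.} We recursively choose Polish groups $H_\xi$ acting on $X_\xi$ and orbits $O_\xi$ so that, for every $\xi\leq\kappa$, each $T\in\TT$ is a dense subset of
$$
X^{(\xi)}=\prod_{\eta<\xi}O_\eta\times\prod_{\xi\leq\eta<\kappa}X_\eta.
$$
This requirement is preserved at limit stages, since basic open sets restrict only finitely many coordinates. Suppose that it holds for $\xi<\kappa$. Consider the product of all factors of $X^{(\xi)}$ except the $\xi$-th. Let $\BB$ be a base for it, of size at most $\lambda$, that consists of non-empty sets and contains the whole product. The sets
$$
S(T,W)=\{x(\xi):x\in T\text{ and }x\re(\kappa\setminus\{\xi\})\in W\},
$$
for $T\in\TT$ and $W\in\BB$, are dense in $X_\xi$. Their union is the countable set $\pi_\xi[D\cup E]$. Choose $H_\xi$ and $O_\xi$ so that all of them are dense subsets of $O_\xi$, using Lemma \ref{linear} in the normed case. This is exactly the requirement for $\xi+1$. In the end, every $T\in\TT$ is a dense subset of $\prod_{\xi<\kappa}O_\xi$.

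\smallskip\noindent\textbf{Step 2: the poset.} For $\xi\geq 1$, let $\MM_\xi$ be the set of functions given by Section 4 for the action of $H_\xi$, with $B=X_0$ and $Q=\pi_0[D]$. Define $\MM_0$ in the same way, with $B=X_1$ and $Q=\pi_1[E]$. We write $\varrho$ for all of the associated metrics. For $d\in D$ and $e\in E$, set $b_\xi(d,e)=d(0)$ if $\xi\geq 1$, and $b_0(d,e)=e(1)$.

A \emph{matching} is a finite injective function $\sigma\subseteq\bigcup_i(D_i\times E_i)$. There are countably many matchings, and $b_\xi$ is injective on each of them. We say that $g\in\MM_\xi$ \emph{realizes} $\sigma$ if
$$
g(b_\xi(d,e))\,d(\xi)=e(\xi)\quad\text{for all }\langle d,e\rangle\in\sigma.
$$
Since $\pi_\xi[D\cup E]\subseteq O_\xi$, Lemma \ref{shears}(1) shows that every matching is realized in $\MM_\xi$. Closing off in $\omega$ steps, choose a countable $\GG_\xi\subseteq\MM_\xi$ with the following properties.
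\begin{itemize}
\item[(a)] Every matching is realized by an element of $\GG_\xi$.
\item[(b)] If $g\in\GG_\xi$, $\varepsilon\in\QQQ$, and a matching is realized by some $g'\in\MM_\xi$ with $\varrho(g,g')<\varepsilon$, then it is realized by such a $g'$ in $\GG_\xi$.
\end{itemize}

An element $p$ of $\PPP$ consists of a matching $\sigma^p$, a finite $F^p\subseteq\kappa$ containing $0$ and $1$, and pairs $\langle g^p_\xi,\varepsilon^p_\xi\rangle\in\GG_\xi\times(\QQQ\cap(0,1])$ for $\xi\in F^p$ such that $g_\xi^p$ realizes $\sigma^p$. Declare $q\leq p$ if $\sigma^q\supseteq\sigma^p$, $F^q\supseteq F^p$, and
$$
\varrho(g^q_\xi,g^p_\xi)+\varepsilon^q_\xi\leq\varepsilon^p_\xi\quad\text{for all }\xi\in F^p.
$$
Since $\kappa\leq\cc$, the product of the countable discrete spaces $\GG_\xi\times(\QQQ\cap(0,1])$ has a countable dense subset $\Delta$. Conditions that have the same matching, and whose pairs are all taken from one element of $\Delta$, form a centered set. So $\PPP$ is $\sigma$-centered.

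\smallskip\noindent\textbf{Step 3: dense sets.} By (a), the set of $p$ such that $\xi\in F^p$ and $\varepsilon^p_\xi\leq 2^{-n}$ is dense for all $\xi$ and $n$. We claim that the sets $\{p:d\in\dom(\sigma^p)\}$ for $d\in D$ and $\{p:e\in\ran(\sigma^p)\}$ for $e\in E$ are dense as well.

Fix $p$ and drop the superscripts. For $\xi\in F$ and $h\in H_\xi$, let $N_\xi(h)=\{k\in H_\xi:\varrho(k,h)<\varepsilon_\xi/2\}$. Suppose that $d\in D_i\setminus\dom(\sigma)$ and $e\in E_i\setminus\ran(\sigma)$ satisfy
\begin{equation}\tag{$\star$}
e(\xi)\in N_\xi\big(g_\xi(b_\xi(d,e))\big)\,d(\xi)\quad\text{for all }\xi\in F.
\end{equation}
Apply Lemma \ref{shears}(2) with $\Phi=b_\xi[\sigma]$, and then (b). For each $\xi\in F$, we obtain $g'_\xi\in\GG_\xi$ that realizes $\sigma\cup\{\langle d,e\rangle\}$ and satisfies $\varrho(g_\xi,g'_\xi)<\varepsilon_\xi/2$. The pairs $\langle g'_\xi,\varepsilon_\xi/2\rangle$ then define an extension of $p$. So it suffices to arrange $(\star)$ when one of $d$ and $e$ is prescribed.

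Let $d\in D_i\setminus\dom(\sigma)$ be given. For $\xi\in F\setminus\{0\}$, the set $V_\xi=N_\xi(g_\xi(d(0)))\,d(\xi)$ is non-empty and open in $O_\xi$. By Step 1, $V_1$ contains a point of $\pi_1[E]$. So we can shrink $V_1$ to a non-empty open subset of $O_1$ on which $g_0$ has a constant value $h_0\in H_0$. Set $V_0=N_0(h_0)\,d(0)$. By Step 1, there is $e\in E_i\setminus\ran(\sigma)$ with $e(\xi)\in V_\xi$ for all $\xi\in F$, and $(\star)$ holds.

Now let $e\in E_i\setminus\ran(\sigma)$ be given. The set $V_0=N_0(g_0(e(1)))^{-1}e(0)$ is non-empty and open in $O_0$, so it contains a point of $\pi_0[D]$. Shrink it to a non-empty open subset of $O_0$ on which each $g_\xi$ with $\xi\in F\setminus\{0\}$ has a constant value $h_\xi\in H_\xi$. Set $V_\xi=N_\xi(h_\xi)^{-1}e(\xi)$ for these $\xi$. By Step 1, there is $d\in D_i\setminus\dom(\sigma)$ with $d(\xi)\in V_\xi$ for all $\xi\in F$, and again $(\star)$ holds.

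\smallskip\noindent\textbf{Step 4: the homeomorphism.} By Theorem \ref{bell}, some filter on $\PPP$ meets the $\lambda$ dense sets from Step 3. The union of its matchings is a bijection $\sigma:D\longrightarrow E$ with $\sigma[D_i]=E_i$ for each $i$.

Given $\xi<\kappa$, choose a decreasing sequence $\langle p_n:n\in\omega\rangle$ in the filter such that $\xi\in F^{p_n}$, $\varepsilon_\xi^{p_n}\leq 2^{-n}$ and $\bigcup_n\sigma^{p_n}=\sigma$. The functions $g_\xi^{p_n}$ form a Cauchy sequence. Its limit $g_\xi$ satisfies $g_\xi(b_\xi(d,e))\,d(\xi)=e(\xi)$ for all $\langle d,e\rangle\in\sigma$.

Let $f:X\longrightarrow X$ keep $x(0)$ and replace $x(\xi)$ by $g_\xi(x(0))\,x(\xi)$ for every $\xi\geq 1$. Let $f':X\longrightarrow X$ replace $x(0)$ by $g_0(x(1))\,x(0)$ and keep the other coordinates. By Lemma \ref{shears}(3), both maps and their inverses are continuous in each coordinate, so they are homeomorphisms. If $\sigma(d)=e$, then $f(d)$ agrees with $d$ at $0$ and with $e$ elsewhere, hence $f'(f(d))=e$. Thus $f'\circ f$ extends $\sigma$.
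\end{proof}

\begin{corollary}\label{ccpowers}
Let $X$ be a zero-dimensional countably controlled space with $|X|\geq 2$, and let $\kappa$ be infinite. Then $X^\kappa$ is $\CDH$ if and only if $\kappa<\pp$.
\end{corollary}
\begin{proof}
The space $X^\omega$ is crowded, and it is homogeneous by Theorem \ref{lawrence}. It is countably controlled, since a countable subset lies in the product of Polish spaces containing its projections. So it is orbitally controlled by Proposition \ref{cc}. Now apply Theorems \ref{main} and \ref{large} to $(X^\omega)^\kappa$, which is homeomorphic to $X^\kappa$.
\end{proof}

\begin{corollary}\label{filters}
Let $\FF_\xi$ for $\xi<\kappa$ be filters on $\omega$. Then $\prod_{\xi<\kappa}\FF_\xi$ is $\CDH$ if and only if $\kappa<\pp$ and each $\FF_\xi$ is a non-meager $\Pf$-filter.
\end{corollary}
\begin{proof}
The left-to-right implication is \cite[Theorem 5.1]{medinifilters}. The other one follows from Proposition \ref{pfilter} and Theorem \ref{main}.
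\end{proof}

\section{Powers of hyperplanes}

In this section, $P$ is either $2^\omega$ or an infinite-dimensional separable Banach space. We first fix non-empty open sets $U_n\subseteq P$ that converge to $0$.

If $P=2^\omega$, let $U_n$ consist of the points whose first non-zero coordinate is the $n$-th. If $P$ is a Banach space, fix a normalized basic sequence $\langle e_n:n\in\omega\rangle$ with basis constant $\Lambda$, and let
$$
U_n=\{x\in P:\|2^nx-e_n\|<2^{-n-3}/\Lambda\}.
$$
Recall that such a sequence exists, and that $\langle w_n:n\in\omega\rangle$ is basic whenever $\sum_n\|w_n-e_n\|<1/(2\Lambda)$ (see \cite[Section 1.a]{lt}).

A \emph{selection} on $A\subseteq\omega$ is a sequence $\langle v_n:n\in A\rangle$ with $v_n\in U_n$. In both cases, each element of the closed span of a selection has a unique expansion $\sum_{n\in A}t_nv_n$. Furthermore, for $A'\subseteq A$, the closed span of $\{v_n:n\in A'\}$ consists of the elements whose coefficients vanish outside of $A'$.

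\begin{lemma}\label{finitedim}
Let $K_0,\ldots,K_m$ be the closed spans of selections on pairwise almost disjoint sets, and let $T\subseteq P$ be finite. Set $M=K_1+\cdots+K_m+\spa(T)$. Then $K_0\cap M$ is finite-dimensional.
\end{lemma}
\begin{proof}
Remove finitely many indices to make the sets disjoint, and let $K_i'$ be the closed span of what is left of the $i$-th selection. Then $K_i'$ has finite codimension in $K_i$, so $M'=K_1'+\cdots+K_m'$ has finite codimension in $M$. The remaining vectors form a single selection, hence $K_0'\cap M'=\{0\}$. Therefore $K_0'\cap M$ embeds in $M/M'$, and it has finite codimension in $K_0\cap M$.
\end{proof}

The following is a version of a well-known embedding result.

\begin{lemma}\label{independent}
Let $Z$ be a non-empty compact space, assumed to be zero-dimensional if $P=2^\omega$. Then the closed span of any selection on an infinite set $A$ contains a linearly independent copy of $Z$.
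\end{lemma}
\begin{proof}
If $P=2^\omega$, let $\langle f_n:n\in A\rangle$ list all continuous functions $Z\longrightarrow 2$. Otherwise, let it list a dense subset of the unit ball of $C(Z)$. The series $j(z)=\sum_{n\in A}f_n(z)v_n$ converges uniformly, so $j$ is continuous. Suppose that $\sum_{i<m}a_ij(z_i)=0$, where the $z_i$ are distinct. Then $\sum_{i<m}a_if_n(z_i)=0$ for all $n\in A$, which forces every $a_i=0$. So $j$ is an embedding with linearly independent range.
\end{proof}

\begin{theorem}\label{hyperplane}
Let $Y$ be a space, assumed to be zero-dimensional if $P=2^\omega$. Then $P$ has a dense linearly controlled hyperplane that contains a closed copy of the topological sum $Y\oplus\QQQ$.
\end{theorem}
\begin{proof}
We will construct a linear functional $\varphi$ on $P$ and take its kernel. Fix pairwise almost disjoint infinite subsets $A_*$ and $A_\alpha$ of $\omega$, for $\alpha<\cc$. Let $K_*$ be the closed span of a selection on $A_*$. By Lemma \ref{independent}, we may assume that $Y\oplus\QQQ\subseteq Z\subseteq K_*$, where $Z$ is compact and linearly independent. Define $\varphi$ on $K_*$ so that it is $0$ on $Y\oplus\QQQ$ and $1$ on the rest of $Z$.

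Since $\cc^\lambda=\cc$ for $0<\lambda<\pp$, we can list as $\langle\Ss_\alpha:\alpha<\cc\rangle$ all non-empty families of fewer than $\pp$ dense subsets of $P$ that have countable union. Set $C_\alpha=\bigcup\Ss_\alpha$. At stage $\alpha$, we will choose the closed span $K_\alpha$ of a selection on a subset of $A_\alpha$, and extend $\varphi$ linearly to $C_\alpha$ and $K_\alpha$.

So assume that the earlier stages have been completed. Extend $\varphi$ arbitrarily to a linear functional on
$$
W=K_*+\sum_{\beta<\alpha}K_\beta+\spa\bigg(\bigcup_{\beta\leq\alpha}C_\beta\bigg),
$$
where the sums are algebraic. If $\varphi$ does not vanish on $C_\alpha$, set $K_\alpha=\{0\}$. Assume from now on that it does.

Fix a bijection $a:2^{<\omega}\longrightarrow A_\alpha$. Choose $v_s\in C_\alpha\cap U_{a(s)}$ for $s\in 2^{<\omega}$ so that:
\begin{itemize}
\item[$(\dagger)$] for each $S\in\Ss_\alpha$, there are infinitely many $n$ with $\{v_s:s\in 2^n\}\subseteq S$.
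\end{itemize}
This is possible by Theorem \ref{bell}, applied to the countable poset of such choices on finitely many levels of $2^{<\omega}$, because every $S\in\Ss_\alpha$ meets every $U_n$. Let $L$ be the closed span of all the $v_s$. By Lemma \ref{finitedim}, the subspace $L\cap W$ is the union of at most $|\alpha|+\omega$ finite-dimensional subspaces. So its algebraic dimension is less than $\cc$.

For $r\in 2^\omega$, let $L_r$ be the closed span of $\{v_{r\re n}:n\in\omega\}$. Suppose that each $L_r\cap W$ contains a vector with infinitely many non-zero coefficients. These vectors have infinite, pairwise almost disjoint supports, so they form a linearly independent subset of $L\cap W$ of size $\cc$. This is a contradiction. Hence there is $r$ such that
$$
L_r\cap W\subseteq\spa\{v_{r\re n}:n\in\omega\}\subseteq\spa(C_\alpha).
$$
Set $K_\alpha=L_r$. Since $\varphi$ vanishes on $K_\alpha\cap W$, it extends to a linear functional on $W+K_\alpha$ that vanishes on $K_\alpha$. Since $v_{r\re n}\to 0$, condition $(\dagger)$ gives $0\in\cl(S\cap K_\alpha)$ for every $S\in\Ss_\alpha$. This completes stage $\alpha$.

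The sets $C_\alpha$ cover $P$, so $\varphi$ is eventually defined everywhere. Let $G$ be its kernel. Then $G\cap Z=Y\oplus\QQQ$, which is closed in $G$ but is not compact. Hence $G$ is not closed in $P$, so it is a dense hyperplane. Finally, every non-empty family of fewer than $\pp$ dense subsets of $G$ with countable union is some $\Ss_\alpha$. For this $\alpha$, the functional $\varphi$ vanishes on $C_\alpha$, so $K_\alpha\subseteq G$ witnesses linear control.
\end{proof}

\begin{theorem}\label{mainexample}
Let $P$ be $2^\omega$ or an infinite-dimensional separable Banach space. Let $Y$ be a space, assumed to be zero-dimensional if $P=2^\omega$. Then there is a dense hyperplane $G$ of $P$ with the following properties.
\begin{itemize}
\item $G^\kappa$ is $\CDH$ if and only if $\kappa<\pp$. In particular, $G$ and $G^\omega$ are $\CDH$.
\item $G$ contains a closed copy of $Y$.
\item $G$ is Baire, is not completely Baire, and has no dense Polish subspace.
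\end{itemize}
\end{theorem}
\begin{proof}
If $P=2^\omega$, let $G$ be given by Theorem \ref{hyperplane}. It is orbitally controlled by Lemma \ref{linear}. If $P$ is a Banach space, write $P=P'\times\RRR$, apply Theorem \ref{hyperplane} to $P'$ to get $G'$, and set $G=G'\times\RRR$. Since $\RRR$ is trivially linearly controlled, every power of $G$ is a product of at least two linearly controlled normed spaces. In both cases, the first property follows from Theorems \ref{main} and \ref{large}.

The space $G$ contains closed copies of $Y$ and $\QQQ$, so it is not completely Baire. It is Baire by Theorem \ref{baire}. If $G$ had a dense Polish subspace, then it would be comeager in $P$. This is impossible, because $G$ is disjoint from one of its translates.
\end{proof}

\begin{corollary}
There are $2^\cc$ subgroups of $2^\omega$ whose $\omega$-th powers are $\CDH$ and pairwise non-homeomorphic.
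\end{corollary}
\begin{proof}
Each of the $2^\cc$ subspaces of $2^\omega$ embeds as a closed subspace in such a power. On the other hand, a given space has at most $\cc$ closed subspaces, and each of them is homeomorphic to at most $\cc$ subspaces of $2^\omega$.
\end{proof}

\section{Necessary and sufficient conditions}

We now return to Question \ref{qfz}. The first result applies to all analytic and all coanalytic sets. For $\kappa=\omega$, it amounts to combining Theorem \ref{medinithm} with an observation from the proof of \cite[Theorem 2]{medvedev}. By Theorem \ref{mainexample}, the assumption on the property of Baire can never be dropped.

\begin{theorem}\label{bp}
Let $X\subseteq 2^\omega$ have at least two points and the property of Baire in its closure. Let $\kappa$ be infinite. Then the following are equivalent.
\begin{enumerate}
\item $X^\kappa$ is $\CDH$.
\item $X$ is countably controlled and $\kappa<\pp$.
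\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(2)\rightarrow(1)$ is given by Corollary \ref{ccpowers}. Assume (1). Then $\kappa<\pp$ and $X$ is Baire, by Theorems \ref{large} and \ref{baire}. Write $X=G\cup M$, where $G$ is $\Gd$ and $M$ is meager in $\cl(X)$. Since $X$ is Baire, the Polish space $G$ is dense in $X$.

Let $A\subseteq X$ be countable, and let $x^*\in X^\kappa$ denote the constant sequence with value $x$. Extend $\{a^*:a\in A\}$ to a countable dense set, and move it onto a countable dense subset of $G^\kappa$ by an autohomeomorphism $f$ of $X^\kappa$. A continuous map from a product of spaces into $2^\omega$ depends on countably many coordinates (see \cite[Problem 2.7.12]{engelking}). So there are a countable $I\subseteq\kappa$ and a continuous $r:X^I\longrightarrow X$ such that $f^{-1}(y)(0)=r(y\re I)$ for all $y\in X^\kappa$.

Define $j:X\longrightarrow X^I$ by $j(x)=f(x^*)\re I$. Since $r\circ j$ is the identity, $j$ is a closed embedding. Hence $j^{-1}[G^I]$ is a Polish subspace of $X$, and it contains $A$.
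\end{proof}

The second result needs no definability assumption. It shows that orbital control is exactly the right condition for the $\omega$-fold version of Question \ref{qfz}.

\begin{theorem}\label{characterization}
Let $X$ be a zero-dimensional space with $|X|\geq 2$. Then the following are equivalent.
\begin{enumerate}
\item $X^\omega$ is $\omega$-fold $\CDH$.
\item $X^\omega$ is $\omega$-orbitally controlled.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(2)\rightarrow(1)$ is given by Lemma \ref{onefactor}. Assume (1), and set $Z=X^\omega$. By Theorem \ref{lawrence}, some countable group $\Gamma$ of autohomeomorphisms of $Z$ has a dense orbit $C$. Give $\Gamma$ the discrete topology, and let $H=\Gamma^\omega$ act coordinatewise on $Z^\omega$. Then $O=C^\omega$ is an orbit that is dense in $Z^\omega$, and its orbit topology makes it a copy of $\omega^\omega$. Choose pairwise disjoint countable dense subsets $E_n$ of $O$ for $n\in\omega$. These are also dense in $Z^\omega$.

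Now let $S_n$ for $n\in\omega$ be countable dense subsets of $Z$. Since $Z$ is crowded, we can partition $\bigcup_nS_n$ into dense sets $D_n$ for $n\in\omega$ so that $D_{n+1}\subseteq S_n$. By (1), and because $Z^\omega$ is homeomorphic to $Z$, there is a homeomorphism $f:Z\longrightarrow Z^\omega$ with $f[D_n]=E_n$ for all $n$. Transfer the action of $H$ to $Z$ through $f$. Then every $S_n$ is a dense subset of the orbit $f^{-1}[O]$.
\end{proof}

All the products that were shown to be $\CDH$ in this article are in fact $\omega$-fold $\CDH$. We do not know whether this is automatic. By Theorem \ref{characterization}, an affirmative answer to the following question would give a characterization for Question \ref{qfz} in full generality.

\begin{question}
Let $X$ be a zero-dimensional space such that $X^\omega$ is $\CDH$. Must $X^\omega$ be $\omega$-fold $\CDH$?
\end{question}

\end{document}
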